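\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,esint}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Y}{\mathbb{I}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\Hc}{\mathfrak{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ws}{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
\Large Homogenization in non-convex Hencky plasticity\\ without asymptotic convexity
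\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the growth condition alone suffices for the homogenization of non-convex Hencky plasticity functionals. This removes the asymptotic convexity assumption of Jesenko and Schmidt. The result extends to stationary ergodic media, general volumetric growth, incompressible materials, Dirichlet data on Lipschitz domains, and hardening that vanishes at an arbitrary rate.
\end{abstract}
Mathematics Subject Classification 49J45 $\cdot$ 74C05 $\cdot$ 74Q05

\tableofcontents

\section{Introduction and main results}

The effective energy of a finely structured composite can be described as a $\Gamma$-limit in which the size $\eps$ of the microstructure tends to zero. For non-convex densities with standard superlinear growth this limit was identified by Braides \cite{Braides} and M\"uller \cite{Mueller87} for periodic media, and by Messaoudi and Michaille \cite{MM} for random media.

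In Hencky plasticity the density grows linearly in the deviatoric strain and quadratically in the volumetric strain. Displacements may therefore slip along surfaces, and the natural space consists of functions of bounded deformation with square integrable divergence, see \cite{Temam}. For convex densities, periodic homogenization is due to Demengel and Qi \cite{DQ}, and the relaxation of the classical model with boundary data to Mora \cite{Mora}. The structure of the homogenized scalar model has recently been studied in \cite{FG}. Random plasticity with hardening is treated in \cite{HS}.

Non-convex Hencky densities, which arise for materials with several energy wells, were homogenized by Jesenko and Schmidt \cite{JS}. Their lower bound at singular points of the strain is reduced to \cite{DQ} by assuming \emph{asymptotic convexity}: for each $\eta>0$ there are $\beta_\eta>0$ and a periodic integrand $c^\eta$, convex in $X$, with
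\begin{equation}\label{AC}
|f(x,X)-c^\eta(x,X)|\le\eta\big(|X_\dev|+(\tr X)^2\big)+\beta_\eta .
\end{equation}
They conjectured that their theorem is valid in greater generality. Even for $x$-independent symmetric-quasiconvex $f$, the known relaxation results need an extra hypothesis. Improving on \cite[Section~3.4]{JS}, Kosiba and Rindler \cite[Theorem~1.1]{KR} require
\begin{equation}\label{KR}
f(X)\ge f^\#(X_\dev)-C\big(|\tr X|^{p_1}+|X_\dev|^{p_2}+1\big)\quad\text{for some }p_1\in[0,2),\ p_2\in[0,1),
\end{equation}
where $f^\#(X):=\limsup_{t\to\infty}f(tX)/t$.

For densities that grow linearly in \emph{all} directions the theory is more complete. Periodic homogenization in $BD$ was obtained by Caroccia, Focardi and Van Goethem \cite{CFVG}, and stochastic homogenization by Anza Hafsa and Mandallena \cite{AHM}. Dal Maso and Donati \cite{DMD} include surface energies. These results rely on a linear upper bound and do not apply to Hencky growth.

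\subsection*{Main results}

We prove that no assumption beyond the growth condition is needed, and we do so in a wider setting. Let $n\ge2$ and $\Y=(0,1)$. Let $\M$ be the space of symmetric $n\times n$ matrices, $\M_\dev$ the subspace of trace-free ones, and $X_\dev=X-\frac{\tr X}nI$. The volumetric growth is given by a function $\Phi:\R\to[0,\infty]$ of one of two types.
\begin{itemize}
\item[(C)] \emph{Compressible case.} $\Phi$ is finite, even and convex, $\Phi(0)=0$, $\Phi(s)/s\to\infty$ as $s\to\infty$, and $\Phi(2s)\le K\Phi(s)$ for all $s$ and some $K\ge1$. We put $V:=\M$.
\item[(I)] \emph{Incompressible case.} $\Phi(0)=0$ and $\Phi(s)=\infty$ for $s\ne0$. We put $V:=\M_\dev$ and $K:=1$.
\end{itemize}
The classical choice is $\Phi(s)=s^2$. Fix $0<\alpha\le\beta$. Let $\Hc$ be the class of all $f:\R^n\times\M\to[0,\infty]$ that are Carath\'eodory functions on $\R^n\times V$ and satisfy, for a.e.\ $x$ and all $X$,
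\begin{equation}\label{growth}
\alpha\big(|X_\dev|+\Phi(\tr X)\big)\le f(x,X)\le\beta\,\Psi(X),\qquad \Psi(X):=1+|X_\dev|+\Phi(\tr X).
\end{equation}

For $u\in BD(A)$, with $A$ bounded and open, write $Eu=\E u\,\Le^n+E^su$ for the Lebesgue decomposition of the symmetrized derivative, and set
\begin{align*}
U(A)&:=\{u\in BD(A):\DIV u\in L^1(A),\ \Phi(\DIV u)\in L^1(A)\},\\
LU(A)&:=\{u\in U(A):E^su=0\}.
\end{align*}
Let $\Omega$ be a bounded Lipschitz domain with outer normal $\nu$. For $f\in\Hc$ and an $x$-independent $g\in\Hc$ we define on $L^1(\Omega;\R^n)$
\begin{align*}
\F[f](u)&:=\int_\Omega f(x,\E u)\,dx&&\text{if }u\in LU(\Omega),\\
\oF[g](u)&:=\int_\Omega g(\E u)\,dx+\int_\Omega g^\#\Big(\frac{dE^su}{d|E^su|}\Big)\,d|E^su|&&\text{if }u\in U(\Omega).
\end{align*}
A \emph{boundary datum} is a function $u_0\in LU(\Omega_0)$, where $\Omega_0\supset\overline\Omega$ is bounded and open. Given $u_0$, we define
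\begin{align*}
\F_D[f](u)&:=\F[f](u)&&\text{if }u\in LU(\Omega),\ u=u_0\text{ on }\partial\Omega,\\
\oF_D[g](u)&:=\oF[g](u)+\int_{\partial\Omega}g^\#\big((u_0-u)\odot\nu\big)\,d\Ha&&\text{if }u\in U(\Omega),\ (u_0-u)\cdot\nu=0\text{ on }\partial\Omega.
\end{align*}
All four functionals equal $\infty$ elsewhere, and all $\Gamma$-limits refer to the $L^1$-norm. Finally, let $\ell_X(x):=Xx$ and
\begin{equation}\label{m}
\m_f(w,A):=\inf\Big\{\int_Af(x,\E w+\E\varphi)\,dx:\varphi\in C_c^\infty(A;\R^n)\Big\},\qquad w\in LU(A).
\end{equation}

Let $(\tau_z)_{z\in\Z^n}$ be an ergodic group of measure preserving maps of a probability space $\Xi$. A \emph{stationary integrand} is a jointly measurable function $f(\omega,x,X)$ with $f^\omega:=f(\omega,\cdot,\cdot)\in\Hc$ and $f(\tau_z\omega,x,X)=f(\omega,x+z,X)$ for all $\omega\in\Xi$ and $z\in\Z^n$. If $\Xi$ is a single point, these are the periodic integrands. We set
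\begin{equation}\label{fhom}
f^\omega_\eps(x,X):=f\big(\omega,\tfrac x\eps,X\big),\qquad
f_{\hom}(X):=\inf_{k\in\N}\frac1{k^n}\,\mathbb E\big[\m_{f^\omega}(\ell_X,k\Y^n)\big]\quad(X\in V),
\end{equation}
and $f_{\hom}:=\infty$ outside $V$.

\begin{theo}\label{T1}
Let $f$ be a stationary integrand. Then $f_{\hom}\in\Hc$, and for almost every $\omega$ the following holds: for every bounded Lipschitz domain and every boundary datum,
\[
\Gamma\text{-}\lim_{\eps\to0}\F[f^\omega_\eps]=\oF[f_{\hom}]\qquad\text{and}\qquad
\Gamma\text{-}\lim_{\eps\to0}\F_D[f^\omega_\eps]=\oF_D[f_{\hom}].
\]
\end{theo}

For periodic $f$ and $\Phi(s)=s^2$, the first assertion is \cite[Theorem~1.1]{JS} with \eqref{AC} deleted.

To include hardening, put $\F^{(\delta)}[f](u):=\F[f](u)+\delta\int_\Omega|\E_\dev u|^2\,dx$ for $u\in W^{1,2}(\Omega;\R^n)$, and $\infty$ otherwise. Define $\F_D^{(\delta)}[f]$ in the same way from $\F_D[f]$.

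\begin{theo}\label{T2}
Let $f$ be a stationary integrand. For almost every $\omega$, every bounded Lipschitz domain and all sequences of positive numbers $\eps_j\to0$, $\delta_j\to0$,
\[
\Gamma\text{-}\lim_{j\to\infty}\F^{(\delta_j)}[f^\omega_{\eps_j}]=\oF[f_{\hom}].
\]
The same holds for the functionals with subscript $D$, for every boundary datum whose restriction to $\Omega$ belongs to $W^{1,2}$.
\end{theo}

Thus no relation between $\eps$ and $\delta$ is required. The commutative diagrams of \cite[Theorem~1.3]{JS} also hold without \eqref{AC}, since that condition enters their proof only through the homogenization theorem.

Both theorems are derived from a deterministic criterion, which involves neither periodicity nor stationarity. By a \emph{cube} we mean an open cube with edges parallel to the axes.

\begin{theo}\label{T3}
Let $f_j\in\Hc$, let $V_0$ be dense in $V$, and let $g:V_0\to\R$ satisfy
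\begin{equation}\label{H}
\lim_{j\to\infty}\m_{f_j}(\ell_X,Q)=g(X)|Q|\qquad\text{for all }X\in V_0\text{ and all cubes }Q.
\end{equation}
Then $g$ has a unique extension in $\Hc$ that is independent of $x$. For every bounded Lipschitz domain and every boundary datum, $\F[f_j]$ $\Gamma$-converges to $\oF[g]$ and $\F_D[f_j]$ $\Gamma$-converges to $\oF_D[g]$.
\end{theo}

For a constant sequence this settles the relaxation problem.

\begin{cor}\label{C4}
Let $f\in\Hc$ be independent of $x$ and put $Qf(X):=\m_f(\ell_X,\Y^n)$ for $X\in V$. The $L^1$-lower semicontinuous envelopes of $\F[f]$ and $\F_D[f]$ are $\oF[Qf]$ and $\oF_D[Qf]$.
\end{cor}

If $f$ is symmetric-quasiconvex, then $Qf=f$. Hence \eqref{KR} can be omitted from \cite[Theorem~1.1]{KR}. It was asked in \cite[Remark~1.2]{KR} whether \eqref{KR} follows from symmetric quasiconvexity and Hencky growth. The same was asked in \cite[Section~3.4]{JS} about the inequality
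\begin{equation}\label{JSq}
f(X)\ge f(X_\dev)-C\big(|X_\dev|^{p}+1\big)\quad\text{for some }p\in[0,1).
\end{equation}
Both answers are negative, so Corollary~\ref{C4} cannot be obtained by verifying the earlier hypotheses.

\begin{prop}\label{P5}
Let $n\ge3$ and $\Phi(s)=s^2$. For suitable $\alpha,\beta$ there are a symmetric-quasiconvex $f\in\Hc$ and $P_0\in\M_\dev\setminus\{0\}$ with
\[
f\big(tP_0+\tfrac{\sqrt t}{n}I\big)\le\tfrac12f(tP_0)\qquad\text{for all }t\ge1 .
\]
This function satisfies none of \eqref{AC}, \eqref{KR} and \eqref{JSq}.
\end{prop}

We use the blow-up method of Fonseca and M\"uller \cite{FM}. As pointed out in \cite{KR}, the obstacle at singular points is that the divergence of a blow-up sequence need not decay fast enough. We join fields with Bogovskii's operator, as is done at regular points in \cite{JS}. The joining error depends on the divergence only through one weighted mean. We can therefore pass to the limit $j\to\infty$ \emph{before} blowing up, and obtain an inequality that involves only the limit displacement and the limit energy measure (Proposition~\ref{P:comp}). In this inequality the volumetric error is absolutely continuous, hence negligible at singular points.

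Two blow-ups then lead to a one-directional shear. This reduction is an idea from \cite{DPR17,CFVG}. A second difficulty appears here: the shear carries a net flux, which cannot be cut off cheaply by a solenoidal field in a thin layer. We return the flux through a wide exterior region, where the homogenized energy is known exactly. For the upper bound we use a sublinear majorant of the increments of $g$ (Lemma~\ref{L:gamma}) in place of the Reshetnyak-type continuity theorem of \cite{JS}.

Section~\ref{S2} contains preliminaries and the joining lemma. In Section~\ref{S31} we study the limit density and verify \eqref{H} for stationary integrands. The upper and lower bounds are proved in Sections~\ref{S32} and~\ref{S33}. Section~\ref{S34} deals with relaxation, and auxiliary results are collected in the appendix.

\section{Preliminaries}\label{S2}

We fix $q\in(1,\frac n{n-1})$. Unless stated otherwise, $C$ denotes constants that depend only on $n,\alpha,\beta$ and $\Phi$. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$ and
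\[
\mathcal C:=\{a\odot b:a\cdot b=0\}\subset\M_\dev .
\]

\subsection{Functions of bounded deformation}

Let $\mathcal R$ be the space of infinitesimal rigid motions and let $A$ be a bounded Lipschitz domain. We use the following facts.
\begin{itemize}
\item[(B1)] $BD(A)$ is compactly embedded in $L^q(A;\R^n)$, and $\min_{\rho\in\mathcal R}\|u-\rho\|_{L^q(A)}\le C_A|Eu|(A)$, see \cite[Chapter~II]{Temam}.
\item[(B2)] Every $u\in BD(A)$ has a trace in $L^1(\partial A;\R^n)$. Its extension by zero lies in $BD(\R^n)$, with $E(u1_A)=Eu\res A-u\odot\nu\,\Ha\res\partial A$, see \cite{Bab}.
\item[(B3)] For $u\in BD$ on any open set, $dE^su/d|E^su|$ has the form $a\odot b$ at $|E^su|$-a.e.\ point \cite[Theorem~1.7]{DPR16}. If $u\in U$, then $E^su$ is trace-free, so this matrix belongs to $\mathcal C$.
\end{itemize}

\subsection{The space $U$}

In both cases (C) and (I) the function $\Psi$ is convex, it is continuous on $V$, and
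\begin{equation}\label{doubling}
|X|\le C\Psi(X),\qquad\Phi(s+t)\le K\big(\Phi(s)+\Phi(t)\big),\qquad\Phi(\lambda s)\le C_\lambda\Phi(s)\quad(\lambda>0).
\end{equation}
In particular $U(A)$ and $LU(A)$ are vector spaces. For $f\in\Hc$ and bounded $A$, Vitali's convergence theorem gives
\begin{equation}\label{vitali}
\int_Af(x,X_k)\,dx\to\int_Af(x,X)\,dx\quad\text{if }X_k\to X\text{ in }L^1\text{ and }\Psi(X_k)\text{ is equiintegrable}.
\end{equation}

Let $LU_c(A)$ consist of the compactly supported elements of $LU(A)$, extended by zero. Let $\varrho_h$ be a standard mollifier supported in $\overline B_h(0)$. For $\varphi\in LU_c(A)$, Jensen's inequality gives $\Psi(\E(\varrho_h*\varphi))\le\varrho_h*\Psi(\E\varphi)$. By \eqref{doubling} and \eqref{vitali}, the infimum in \eqref{m} may therefore be taken over $LU_c(A)$. Consequently
\begin{equation}\label{inv}
\m_f(w+\varphi,A)=\m_f(w,A)\qquad\text{for }\varphi\in LU_c(A).
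\end{equation}
If finitely many disjoint open sets $A_i\subset A$ cover $A$ up to a null set, adding competitors gives
\begin{equation}\label{subadd}
\m_f(w,A)\le\sum_i\m_f(w,A_i).
\end{equation}

\subsection{Joining two displacements}

Let $B$ be an open rectangular box of arbitrary orientation, centred at $0$, and let $0<\sigma<\frac14$. Fix $\theta_0\in C_c^\infty((1-\sigma)B;[0,1])$ with $\theta_0=1$ near $(1-2\sigma)\overline B$. For $D=x_0+rB$ put $\theta(x):=\theta_0(\frac{x-x_0}r)$ and
\[
D^\sigma:=x_0+(1-2\sigma)rB,\qquad T:=\overline D\setminus D^\sigma,\qquad S:=\big(x_0+(1-\sigma)rB\big)\setminus\overline{D^\sigma}.
\]
The shell $S\subset T$ is a Lipschitz domain containing $\supp\nabla\theta$, and $|T|\le2n\sigma|D|$. We write $\Lambda$ for constants that may depend, in addition, on $B$, $\sigma$ and $q$, but never on $x_0$ or $r$.

For $v\in U(D)$ we define
\begin{gather*}
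d(v,D):=\min_{\rho\in\mathcal R}\frac1r\Big(\fint_D|v-\rho|^q\,dx\Big)^{1/q},\qquad
\zeta(v):=\fint_S\nabla\theta\cdot v\,dx=-\frac1{|S|}\int_D\theta\DIV v\,dx,\\
R(v,D):=|D|\big(d(v,D)+\Phi(\zeta(v))\big).
\end{gather*}
These quantities do not change if a rigid motion is added to $v$. In case (I) we have $\zeta(v)=0$. The first formula for $\zeta$ shows that
\begin{equation}\label{Rcont}
R(v_j,D)\to R(v,D)\qquad\text{if }v_j,v\in U(D)\text{ and }v_j\to v\text{ in }L^q(D).
\end{equation}
The second formula, together with (B1), \eqref{doubling} and Jensen's inequality, gives
\begin{align}
R(v,D)&\le\Lambda|Ev|(D)+\Lambda|D|\,\Phi\Big(\fint_D|\DIV v|\,dx\Big),\label{R1}\\
R(v,D)&\le|D|\,d(v,D)+\Lambda\int_D\Phi(\DIV v)\,dx.\label{R2}
\end{align}

\begin{lemma}\label{L:join}
For $u,w\in LU(D)$ there is $\varphi\in LU_c(D)$ such that $\E(w+\varphi)=\E u$ in $D^\sigma$ and
\begin{equation}\label{J}
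\beta\int_T\Psi\big(\E(w+\varphi)\big)\,dx\le J(u,w,D):=C\int_T\big(\Psi(\E u)+\Psi(\E w)\big)\,dx+\Lambda R(u-w,D).
\end{equation}
If $u,w\in W^{1,2}$, then $\varphi\in W^{1,2}$. Moreover, for every $f\in\Hc$,
\begin{equation}\label{join}
\m_f(w,D)\le\m_f(u,D^\sigma)+J(u,w,D).
\end{equation}
\end{lemma}

\begin{proof}
Let $v:=u-w-\rho$, where $\rho$ is optimal in $d(u-w,D)$, and let $\zeta:=\zeta(v)$. The function $\nabla\theta\cdot v-\zeta$ lies in $L^q(S)$ and has mean zero. Theorem~\ref{A:Bog} provides $z\in W^{1,q}_0(S;\R^n)$ with $\DIV z=\nabla\theta\cdot v-\zeta$ in $S$. By H\"older's inequality and scaling,
\[
\int_S\big(|\nabla\theta||v|+|\nabla z|\big)\,dx\le\Lambda|D|\,d(v,D).
\]
Extend $z$ by zero and put $\varphi:=\theta v-z$. Then
\begin{align*}
\E(w+\varphi)&=\theta\,\E u+(1-\theta)\E w+\nabla\theta\odot v-\E z,\\
\DIV(w+\varphi)&=\theta\DIV u+(1-\theta)\DIV w+\zeta1_S .
\end{align*}
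We estimate the deviatoric part with the first identity, and the trace with the second one and \eqref{doubling}. This gives \eqref{J}. If $v\in W^{1,2}$, then $z\in W^{1,2}_0$ by Theorem~\ref{A:Bog}. Finally, \eqref{join} follows by testing with $\varphi+\psi$ for arbitrary $\psi\in LU_c(D^\sigma)$.
\end{proof}

\section{Homogenization and vanishing hardening}\label{S3}

\subsection{Setting and homogenized density}\label{S31}

Throughout Sections~\ref{S31}--\ref{S33}, the sequence $f_j\in\Hc$ satisfies \eqref{H}, and $\m_j:=\m_{f_j}$. For Theorem~\ref{T2} we need a bounded version of \eqref{H}. Let $\m_f^M$ denote the infimum \eqref{m} under the constraint $\|\E\varphi\|_{L^\infty}\le M$. The condition reads
\begin{equation}\label{Hb}
\inf_{M\in\N}\limsup_{j\to\infty}\m^M_{f_j}(\ell_X,Q)\le g(X)|Q|\qquad\text{for all }X\in V_0\text{ and all cubes }Q.
\end{equation}
It is assumed only where we say so.

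\begin{lemma}\label{L:cont}
The function $g$ extends continuously to $V$. With $g:=\infty$ outside $V$ it belongs to $\Hc$, and \eqref{H} holds for all $X\in V$.
\end{lemma}

\begin{proof}
By \eqref{join} and \eqref{R1}, for $X,Y\in V$ and every cube $Q$,
\begin{equation}\label{XY}
\m_j(\ell_X,Q)\le\m_j(\ell_Y,Q^\sigma)+|Q|\Big[C\sigma\big(\Psi(X)+\Psi(Y)\big)+\Lambda\big(|X-Y|+\Phi(\tr X-\tr Y)\big)\Big].
\end{equation}
For $X,Y\in V_0$ it follows that $g(X)-g(Y)$ is at most the square bracket. Choosing first $\sigma$ and then $|X-Y|$ small, we see that $g$ is uniformly continuous on bounded subsets of $V_0$. So it extends continuously to $V$.

Let $X\in V$. In \eqref{XY} let $j\to\infty$, then $V_0\ni Y\to X$, then $\sigma\to0$. We get $\limsup_j\m_j(\ell_X,Q)\le g(X)|Q|$. For the matching lower bound, exchange $X$ and $Y$ and apply \eqref{XY} to the cube $\tilde Q$ with $\tilde Q^\sigma=Q$. The upper bound in \eqref{growth} for $g$ follows by taking $\varphi=0$ in \eqref{m}, and the lower bound from Jensen's inequality.
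\end{proof}

\begin{lemma}\label{L:erg}
Let $f$ be a stationary integrand and let $V_0\subset V$ be countable and dense. For almost every $\omega$ and every sequence $\eps_j\to0$, the integrands $f_j:=f^\omega_{\eps_j}$ satisfy \eqref{H} and \eqref{Hb} with $g=f_{\hom}|_{V_0}$. The extension of $g$ given by Lemma~\ref{L:cont} is $f_{\hom}$.
\end{lemma}

\begin{proof}
Fix $X\in V$ and $M\in\N\cup\{\infty\}$, with $\m^\infty:=\m$. Put $\mathcal S^M(\omega,A):=\m^M_{f^\omega}(\ell_X,A)$. The test fields of finite energy form a $C^1$-separable set that does not depend on $\omega$, and the energy is $C^1$-continuous on it. Hence $\mathcal S^M$ is measurable in $\omega$. It is stationary, subadditive as in \eqref{subadd}, and bounded by $\beta\Psi(X)|A|$. By rescaling and Theorem~\ref{A:erg}, almost surely and for all cubes,
\[
\frac{\m^M_{f^\omega_\eps}(\ell_X,Q)}{|Q|}=\frac{\mathcal S^M(\omega,Q/\eps)}{|Q/\eps|}\ \longrightarrow\ g_M(X):=\inf_{k\in\N}k^{-n}\,\mathbb E\big[\mathcal S^M(\cdot,k\Y^n)\big].
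\]
Here $g_\infty=f_{\hom}$. Since $\mathcal S^M\downarrow\mathcal S^\infty$, dominated convergence and an exchange of infima give $\inf_{M\in\N}g_M=f_{\hom}$. Discarding countably many null sets, we obtain \eqref{H} and \eqref{Hb}. For any fixed $X\in V$, the almost sure limit above with $M=\infty$ equals $f_{\hom}(X)$, and by Lemma~\ref{L:cont} it also equals $g(X)$.
\end{proof}

\begin{lemma}\label{L:LU}
Let $A$ be bounded and open, $w\in LU(A)$ and $\eta>0$. There are $\varphi_j\in LU_c(A)$ with
\[
\limsup_{j\to\infty}\int_Af_j\big(x,\E(w+\varphi_j)\big)\,dx\le\int_Ag(\E w)\,dx+\eta,\qquad\limsup_{j\to\infty}\|\varphi_j\|_{L^1}\le\eta .
\]
If \eqref{Hb} holds and $w\in W^{1,2}(A;\R^n)$, the $\varphi_j$ can be chosen bounded in $W^{1,2}$. In any case,
\begin{equation}\label{mup}
\limsup_{j\to\infty}\m_j(w,A)\le\int_Ag(\E w)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta'\in(0,1)$. Let $x$ be a Lebesgue point of $\E w$, $\Psi(\E w)$ and $g(\E w)$, and put $Y:=\E w(x)\in V$. Let $X\in V_0$. For cubes $Q$ centred at $x$ and shrinking to $x$, \eqref{R1} gives
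\[
\limsup\frac{J(\ell_X,w,Q)}{|Q|}\le C\sigma\big(\Psi(X)+\Psi(Y)\big)+\Lambda\big(|X-Y|+\Phi(\tr X-\tr Y)\big).
\]
Choose first $\sigma$ small and then $X$ close to $Y$, both depending on $x$. Then all sufficiently small cubes centred at $x$ satisfy
\begin{equation}\label{good}
g(X)|Q^\sigma|+J(\ell_X,w,Q)\le\int_Q\big(g(\E w)+\eta'\big)\,dx .
\end{equation}
By Vitali's covering theorem there are finitely many disjoint cubes of this kind in $A$, with sides at most $\eta'$, such that the integral of $\Psi(\E w)$ over the rest of $A$ is at most $\eta'$.

In each of these cubes put $\varphi_j:=\varphi+\psi_j$. Here $\varphi$ is given by Lemma~\ref{L:join} for $u=\ell_X$, and $\psi_j\in C_c^\infty(Q^\sigma;\R^n)$ is chosen by \eqref{H} so that
\[
\limsup_j\int_{Q^\sigma}f_j(x,X+\E\psi_j)\,dx\le\big(g(X)+\eta'\big)|Q^\sigma| .
\]
Outside the cubes put $\varphi_j:=0$. By \eqref{J} and \eqref{good}, the upper limit of the energies is at most $\int_Ag(\E w)\,dx+(2|A|+\beta)\eta'$.

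By \eqref{growth}, $\limsup_j\|\E\varphi_j\|_{L^1(A)}$ is bounded independently of $\eta'$. The $i$-th component of $\varphi_j$ has compact support in each cube, and its $i$-th partial derivative is an entry of $\E\varphi_j$. Hence $\|\varphi_j\|_{L^1}\le n\eta'\|\E\varphi_j\|_{L^1}$. It remains to take $\eta'$ small.

Under \eqref{Hb} we can choose the $\E\psi_j$ uniformly bounded, so that the $\psi_j$ are bounded in $W^{1,2}$ by Korn's inequality. The fields $\varphi$ do not depend on $j$, and they lie in $W^{1,2}$ if $w$ does.
\end{proof}

The next lemma describes the behaviour of $g$ at infinity. For $Y\in\M_\dev$ let
\[
\gamma(Y):=\sup_{X\in V,\ t>0}\frac{g(X+tY)-g(X)}t .
\]

\begin{lemma}\label{L:gamma}
\begin{itemize}
\item[(i)] We have $g(X)\le\int_{\Y^n}g(X+\E\varphi)\,dx$ for all $X\in V$ and $\varphi\in LU_c(\Y^n)$. Moreover, $g$ is convex on every line in $V$ whose direction has the form $a\odot b$.
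\item[(ii)] The function $\gamma$ is sublinear, $0\le\gamma(Y)\le C|Y|$, and
\begin{equation}\label{incr}
g(X+Y)\le g(X)+\gamma(Y)\qquad(X\in V,\ Y\in\M_\dev).
\end{equation}
\item[(iii)] For $Y\in\mathcal C$ we have $\gamma(Y)=\lim_{t\to\infty}g(tY)/t=g^\#(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inequality follows from \eqref{H}, \eqref{inv} and \eqref{mup}. Let $Y=a\odot b\in V$ with $|a|=1$. Let $\chi\in C_c^\infty(\Y^n;[0,1])$, let $H$ be smooth and $1$-periodic, and put $\xi_k(x):=k^{-2}\chi(x)H(k\,a\cdot x)$. In case (C) take $\varphi_k:=(a\cdot\nabla\xi_k)\,b$. In case (I), where $a\cdot b=0$, take the solenoidal field $\varphi_k:=(a\cdot\nabla\xi_k)\,b-(b\cdot\nabla\xi_k)\,a$. In both cases $\E\varphi_k=\chi H''(k\,a\cdot x)Y+O(1/k)$, and $k\to\infty$ gives
\[
g(X)\le\int_{\Y^n}\int_0^1g\big(X+\chi(x)H''(s)Y\big)\,ds\,dx .
\]
Let $\chi\uparrow1$, and let $H''$ converge boundedly a.e.\ to $t(1_{(0,1/2)}-1_{(1/2,1)})$. This yields midpoint convexity in direction $Y$, and hence convexity.

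(ii) Positive homogeneity, subadditivity and \eqref{incr} follow from the definition, and $\gamma\ge0$ because $g\ge0$. For $Y\in\mathcal C$, part (i) and \eqref{growth} give
\begin{equation}\label{slope}
s(X,Y):=\sup_{t>0}\frac{g(X+tY)-g(X)}t=\lim_{t\to\infty}\frac{g(X+tY)}t\le\beta|Y| .
\end{equation}
The cone $\mathcal C=-\mathcal C$ contains a basis of $\M_\dev$, namely $e_i\odot e_k$ for $i<k$ and $(e_i+e_n)\odot(e_i-e_n)$ for $i<n$. So subadditivity gives $\gamma(Y)\le C|Y|$ on $\M_\dev$.

(iii) Let $Y=a\odot b\in\mathcal C\setminus\{0\}$. We must show that $s(X,Y)$ does not depend on $X$. By (ii), $|g(X+Z)-g(X)|\le C|Z|$ for all $X\in V$ and $Z\in\M_\dev$. So $s(X,Y)$ depends on $X$ only through $\tr X$, which settles case (I).

In case (C), part (i) shows that $g$ is convex on the linear space $\{a\odot c:c\in\R^n\}$. This space contains $Y$ and matrices of every trace. The asymptotic slope of a finite convex function in a given direction does not depend on the base point, and the claim follows.
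\end{proof}

\subsection{Recovery sequences}\label{S32}

The following approximation uses translation, mollification and a correction of the divergence. For the convex model, compare the density theorems of Mora \cite{Mora}.

\begin{prop}\label{P:dens}
Let $\Omega$ be a bounded Lipschitz domain and $u\in U(\Omega)$.
\begin{itemize}
\item[(a)] There are $w_h\in C^\infty(\overline\Omega;\R^n)\cap LU(\Omega)$ with $w_h\to u$ in $L^1$ and $\limsup_{h\to0}\int_\Omega g(\E w_h)\,dx\le\oF[g](u)$.
\item[(b)] If $u_0$ is a boundary datum and $(u_0-u)\cdot\nu=0$ on $\partial\Omega$, there are $w_h\in\big(u_0+C_c^\infty(\Omega;\R^n)\big)\cap LU(\Omega)$ with $w_h\to u$ in $L^1$ and $\limsup_{h\to0}\int_\Omega g(\E w_h)\,dx\le\oF_D[g](u)$.
\end{itemize}
\end{prop}

\begin{proof}
In case (a) put $u_0:=0$. Let $v:=(u-u_0)1_\Omega\in BD(\R^n)\cap L^q(\R^n;\R^n)$. Define
\[
\lambda:=E^su\quad\text{in (a)},\qquad\lambda:=E^su+(u_0-u)\odot\nu\,\Ha\res\partial\Omega\quad\text{in (b)}.
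\]
By (B3), $d\lambda/d|\lambda|\in\mathcal C$ holds $|\lambda|$-a.e.

Since $\Omega$ is Lipschitz, there are finitely many $\theta_i\in C_c^\infty(\R^n;[0,1])$ with $\sum_i\theta_i=1$ near $\overline\Omega$, vectors $y_i\in\R^n$ and $c>0$ such that for small $h>0$
\begin{align*}
(\overline\Omega\cap\supp\theta_i)+\overline B_{ch}(hy_i)&\subset\Omega,\\
(\partial\Omega\cap\supp\theta_i)+\overline B_{ch}(-hy_i)&\subset\R^n\setminus\overline\Omega .
\end{align*}
Let $\varrho_h^i:=\varrho_{ch}(\cdot+hy_i)$ in (a) and $\varrho^i_h:=\varrho_{ch}(\cdot-hy_i)$ in (b). Put
\[
v_h:=\sum_i\varrho_h^i*(\theta_iv),\qquad e_h:=\sum_i\varrho_h^i*(\nabla\theta_i\cdot v).
\]
Let $\Omega'$ be a large ball in (a), and $\Omega':=\Omega$ in (b). Then $v_h$ and $e_h$ are smooth with compact support in $\Omega'$. Because $\sum_i\nabla\theta_i=0$ on $\overline\Omega$, we have $\int e_h\,dx=0$ and $e_h\to0$ in $L^q$. By Theorem~\ref{A:Bog} there are $z_h\in C_c^\infty(\Omega';\R^n)$ with $\DIV z_h=e_h$ and $z_h\to0$ in $W^{1,q}$.

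Set $w_h:=u_0+v_h-z_h$, so that $w_h\to u$ in $L^1(\Omega;\R^n)$. In case (a) the boundary part of $Ev$ is moved out of $\overline\Omega$ by the convolutions. Hence, by (B2), in both cases $\E w_h=X_h+Y_h+W_h$ in $\Omega$, where
\begin{gather*}
X_h:=\E u_0+\sum_i\varrho_h^i*(\theta_i\E v),\qquad Y_h:=\sum_i\varrho_h^i*(\theta_i\lambda),\\
W_h:=\sum_i\varrho_h^i*(\nabla\theta_i\odot v)-\E z_h .
\end{gather*}
The fields $Y_h$ and $W_h$ are trace-free, and $W_h\to0$ in $L^1$. Moreover $X_h\to\E u$ in $L^1(\Omega)$. The functions $\Psi(X_h)$ are equiintegrable on $\Omega$, being bounded by a fixed multiple of $\Psi(\E u_0)+\sum_i\varrho_h^i*\Psi(\theta_i\E v)$. In particular $w_h\in LU(\Omega)$.

By Lemma~\ref{L:gamma}(ii) and Jensen's inequality for $\gamma$,
\[
\int_\Omega g(\E w_h)\,dx\le\int_\Omega g(X_h)\,dx+\int_{\overline\Omega}\gamma\Big(\frac{d\lambda}{d|\lambda|}\Big)\,d|\lambda|+C\|W_h\|_{L^1}.
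\]
We conclude with \eqref{vitali} and Lemma~\ref{L:gamma}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}, part 1: upper bound]
The extension of $g$ was constructed in Lemma~\ref{L:cont}. Lemma~\ref{L:LU} with $\eta\to0$ gives
\[
\Gamma\text{-}\limsup_j\F[f_j](w)\le\int_\Omega g(\E w)\,dx\qquad\text{for }w\in LU(\Omega).
\]
The perturbations $\varphi_j$ have compact support, so the same holds for $\F_D[f_j]$ if $w=u_0$ on $\partial\Omega$. We apply this to the $w_h$ of Proposition~\ref{P:dens} and use that the $\Gamma$-$\limsup$ is lower semicontinuous.
\end{proof}

\subsection{The $\liminf$-inequality}\label{S33}

Here $\Omega$ may be any bounded open set. Let $u_j\to u$ in $L^1(\Omega;\R^n)$. Condition \eqref{H} passes to subsequences. We may therefore assume that $u_j\in LU(\Omega)$, that $\F[f_j](u_j)$ has a finite limit, and that
\[
\mu_j:=f_j(\cdot,\E u_j)\,\Le^n\ws\mu\qquad\text{as measures on }\Omega .
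\]
By \eqref{growth}, $\E u_j$ is bounded in $L^1$ and $\DIV u_j$ is equiintegrable. So $u\in BD(\Omega)$ and $\DIV u_j\rightharpoonup\DIV u$ in $L^1$. Convexity of $\Phi$ then gives $u\in U(\Omega)$. By (B1), $u_j\to u$ in $L^q_{\rm loc}$.

The next inequality is the only information about the sequence that we retain.

\begin{prop}\label{P:comp}
Let $D=x_0+rB$ and $T$ be as in Lemma~\ref{L:join}, with $\overline D\subset\Omega$. Let $w=\ell_X+\psi$, where $X\in V$ and $\psi\in C_c^\infty(\R^n;\R^n)$ is such that $\E\psi$ takes values in $V$. Then
\begin{multline}\label{comp}
|D|\,g(X)-\int_{\R^n\setminus D}\big(g(\E w)-g(X)\big)\,dx\\
\le\mu(\overline D)+C\mu(T)+C\int_T\Psi(\E w)\,dx+\Lambda R(u-w,D).
\end{multline}
\end{prop}

\begin{proof}
Take a cube $Q\supset\overline D\cup\supp\psi$. By \eqref{inv} and \eqref{subadd},
\[
\m_j(\ell_X,Q)=\m_j(w,Q)\le\m_j(w,D)+\m_j(w,Q\setminus\overline D).
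\]
By Lemma~\ref{L:cont} and \eqref{mup}, the left-hand side of \eqref{comp} is therefore at most $\limsup_j\m_j(w,D)$. On the other hand, \eqref{join} and \eqref{growth} give
\[
\m_j(w,D)\le\mu_j(\overline D)+C\mu_j(T)+C\int_T\Psi(\E w)\,dx+\Lambda R(u_j-w,D).
\]
Now let $j\to\infty$, using that $\overline D$ and $T$ are compact, and \eqref{Rcont}.
\end{proof}

The densities of $\mu$ are estimated in Lemmas~\ref{L:reg} and~\ref{L:sing} below. With these, the main proofs conclude as follows.

\begin{proof}[Proof of Theorem~\ref{T3}, part 2: lower bound]
Since $\Le^n$ and $|E^su|$ are mutually singular, the two lemmas give
\[
\lim_j\F[f_j](u_j)\ge\mu(\Omega)\ge\oF[g](u).
\]
Suppose now that $\Omega$ is Lipschitz and $u_j=u_0$ on $\partial\Omega$. Let $\Omega'$ be open with $\overline\Omega\subset\Omega'\subset\Omega_0$, and extend $u_j$ and $u$ to $\Omega'$ by $u_0$. By (B2), the extended $u_j$ lie in $LU(\Omega')$, and the extended $u$ has singular strain $E^su+(u_0-u)\odot\nu\,\Ha\res\partial\Omega$. We apply what was just proved on $\Omega'$. The extended $u$ lies in $U(\Omega')$, which forces $(u_0-u)\cdot\nu=0$, and
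\[
\lim_j\F_D[f_j](u_j)+\beta\int_{\Omega'\setminus\Omega}\Psi(\E u_0)\,dx\ge\oF_D[g](u).
\]
Finally let $\Omega'$ shrink to $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
Theorem~\ref{T1} follows from Lemma~\ref{L:erg} and Theorem~\ref{T3}. It implies the lower bounds in Theorem~\ref{T2}, because $\F^{(\delta)}\ge\F$ and $\F_D^{(\delta)}\ge\F_D$.

For the upper bounds, note that the fields $w_h$ of Proposition~\ref{P:dens} lie in $W^{1,2}$, and that \eqref{Hb} holds by Lemma~\ref{L:erg}. For fixed $h$ and $\eta$, the sequence $w_h+\varphi_j$ from Lemma~\ref{L:LU} can thus be chosen bounded in $W^{1,2}$. Its hardening energy is $O(\delta_j)$, so part~1 of the proof of Theorem~\ref{T3} applies unchanged.
\end{proof}

\subsubsection{Regular points}

\begin{lemma}\label{L:reg}
We have $\frac{d\mu}{d\Le^n}\ge g(\E u)$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
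Let $B$ be the unit cube centred at $0$ and $D=x_0+rB$. For a.e.\ $x_0$, with $X:=\E u(x_0)\in V$ and $c:=\frac{d\mu}{d\Le^n}(x_0)$, Besicovitch's differentiation theorem gives
\[
|\mu-c\Le^n|(\overline D)+|E(u-\ell_X)|(D)=o(r^n).
\]
By \eqref{R1}, $R(u-\ell_X,D)=o(r^n)$ for fixed $\sigma$. Take $\psi=0$ in \eqref{comp}, divide by $r^n$ and let $r\to0$. We obtain $g(X)\le c+C\sigma(c+\Psi(X))$, and $\sigma$ is arbitrary.
\end{proof}

\subsubsection{Singular points}

\begin{lemma}\label{L:sing}
Let $\lambda:=|E^su|$. Then $\frac{d\mu}{d\lambda}\ge g^\#\big(\frac{dE^su}{d\lambda}\big)$ holds $\lambda$-a.e.
\end{lemma}

\begin{proof}
By (B3) and Besicovitch's theorem, $\lambda$-a.e.\ $x_0$ has the following properties. The number $c:=\frac{d\mu}{d\lambda}(x_0)$ is finite. The matrix $P:=\frac{dE^su}{d\lambda}(x_0)$ belongs to $\mathcal C$ and has norm one. The measure
\[
\kappa:=|\mu-c\lambda|+|Eu-P\lambda|+\Psi(\E u)\,\Le^n\res\Omega
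\]
satisfies
\begin{equation}\label{kappa}
\kappa\big(\overline B_r(x_0)\big)=o\big(\lambda(\overline B_r(x_0))\big)\qquad\text{as }r\to0 .
\end{equation}
Fix such a point. By Lemma~\ref{L:gamma}(iii) we have to show $c\ge\gamma(P)$. Proposition~\ref{P:comp} allows boxes of any orientation. So we may compute in an orthonormal frame in which $P=\sqrt2\,e_1\odot e_2$.

\medskip\noindent\emph{Step 1: Blow-ups.}
Given $x_k\to x_0$, $r_k\downarrow0$ and $t_k>0$, we rescale measures by
\[
(Z_k\lambda)(A):=\frac{\lambda(x_k+r_kA)}{t_kr_k^n}.
\]
Let $\mathcal T$ be the set of non-negative Radon measures $\pi$ on $\R^n$ such that, for some such sequences,
\[
Z_k\lambda\ws\pi\quad\text{and}\quad Z_k\kappa\ws0\qquad\text{in the duality with }C_c(\R^n).
\]
In this situation $t_k\to\infty$, because $\kappa\ge\Le^n$ on $\Omega$. Moreover, with $\tilde u_k(y):=u(x_k+r_ky)/(t_kr_k)$,
\begin{equation}\label{blow}
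Z_k\mu\ws c\pi,\qquad E\tilde u_k=Z_kEu\ws P\pi,
\end{equation}
and the measures $|E\tilde u_k|$ are locally uniformly bounded.

The set $\mathcal T$ is invariant under translations, dilations and multiplication by positive constants. It is closed by a diagonal argument, since this convergence is metrizable on non-negative Radon measures. It also contains a non-zero measure. Indeed, \eqref{kappa} implies that $\lambda$ has infinite density at $x_0$. Take $x_k=x_0$, and $r_k,t_k$ from Lemma~\ref{A:tan}. For $N\ge1$,
\[
(Z_k\kappa)(\overline B_N)\le2N^n\,\frac{\kappa(\overline B_{Nr_k}(x_0))}{\lambda(\overline B_{Nr_k}(x_0))}\to0 .
\]

\medskip\noindent\emph{Step 2: $\mathcal T$ contains a measure $\pi_1\otimes\Le^{n-1}$ with $\pi_1\neq0$, after possibly exchanging $e_1$ and $e_2$.}
This step follows ideas from \cite{DPR17,CFVG}; we give the details. Let $0\ne\pi\in\mathcal T$. By \eqref{blow}, the matrix $G=P\pi$ satisfies the Saint-Venant equations
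\[
\partial_k\partial_lG_{ij}+\partial_i\partial_jG_{kl}-\partial_i\partial_kG_{jl}-\partial_j\partial_lG_{ik}=0\qquad\text{in }\R^n.
\]
Choose $(i,j,k,l)=(1,1,2,2)$, $(1,1,2,l)$, $(2,2,1,l)$ and $(1,2,k,l)$ with $k,l\ge3$. We find $\partial_1\partial_2\pi=0$, and $\nabla\partial_l\pi=0$ for $l\ge3$. Thus $\partial_l\pi$ is constant for $l\ge3$, and the constant is zero because $\pi\ge0$ on all of $\R^n$. Hence
\[
\pi=\pi_1(y_1)+\pi_2(y_2)
\]
with distributions $\pi_1,\pi_2$ on $\R$. For any smooth compactly supported probability densities $\phi_1,\phi_2$ we have $\langle\pi_1,\phi_1\rangle+\langle\pi_2,\phi_2\rangle\ge0$. After moving a constant from one summand to the other, both are therefore non-negative, and so they are Radon measures.

If both are absolutely continuous, choose Lebesgue points $s_1,s_2$ at which the densities have a positive sum. Blowing up at $(s_1,s_2,0,\dots,0)$ shows that $\Le^n\in\mathcal T$.

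Otherwise we may assume that $\pi_1$ has a singular part. Choose a point $s_1$ where $\pi_1$ has infinite density, and a point $s_2$ where $\pi_2$ has finite density. Apply Lemma~\ref{A:tan} to the restriction of $\pi_1$ to a bounded neighbourhood of $s_1$, and rescale $\pi$ about $(s_1,s_2,0,\dots,0)$ with the resulting parameters. The second summand tends to zero. The first tends to a non-zero measure of the required form, which belongs to $\mathcal T$ by Step~1.

\medskip\noindent\emph{Step 3: A solenoidal extension.}
From now on $\pi=\pi_1\otimes\Le^{n-1}\in\mathcal T$ with $\pi_1\ne0$, and $x_k,r_k,t_k$ are associated sequences. Fix $I_0=(-l,l)$ with $\pi_1(I_0)>0$ and $\pi_1(\partial I_0)=0$, and let $I_1:=(-l-1,l+1)$.

Let $M_0$ and $M_1$ be the total mass and the first moment of the signed measure $(\pi_1-\Le^1)\res I_1$. Take $\phi_0,\phi_1\in C_c^\infty((1,2))$ with $\int s^i\phi_j\,ds=\delta_{ij}$ for $i,j\in\{0,1\}$. For large $N$ the function
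\[
\phi(s):=-M_0N^{-1}\phi_0(s/N)-M_1N^{-2}\phi_1(s/N)
\]
is supported outside $\overline{I_1}$ and satisfies $|\phi|\le1$. The measure $(\pi_1-\Le^1)\res I_1+\phi\,\Le^1$ has mass zero and first moment zero. It is therefore the derivative $p'$ of a compactly supported $p\in BV(\R)$, and $p$ has a compactly supported primitive $\bar p$. By construction,
\begin{equation}\label{profile}
\Le^1+p'\ge0\quad\text{on }\R,\qquad\Le^1+p'=\pi_1\quad\text{on }I_1 .
\end{equation}

For $L\ge1$ let $B:=I_0\times(-L,L)^{n-1}$, so that $\pi(\partial B)=0$. Let $\chi=\chi(y_2,\dots,y_n)$ be a cut-off function in $C_c^\infty((-L-2,L+2)^{n-1};[0,1])$ that equals $1$ on $[-L-1,L+1]^{n-1}$ and has $C^2$-norm bounded independently of $L$. Define
\[
\psi:=\sqrt2\,\big(p(y_1)\,\chi\,e_2-\bar p(y_1)\,\partial_2\chi\,e_1\big),\qquad w:=\ell_P+\psi .
\]
The field $\psi$ has compact support and $\DIV\psi=0$. Moreover $Ew=P\varsigma+W\Le^n$, where
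\begin{align*}
\varsigma&:=\Le^n+\chi\,(p'\otimes\Le^{n-1}),\\
W&:=\sqrt2\,\big(p\,e_2\odot\nabla\chi-p\,\partial_2\chi\,e_1\odot e_1-\bar p\,e_1\odot\nabla\partial_2\chi\big).
\end{align*}
By \eqref{profile}, $\varsigma\ge0$, and near $\overline B$ we have $\varsigma=\pi$ and $W=0$. The measure $\varsigma-\Le^n$ has compact support and total mass zero. The field $W$ is trace-free, and $\|W\|_{L^1}\le C_pL^{n-2}$, where $C_p$ denotes constants independent of $L$, $\sigma$ and the parameter $h$ below.

Let $\psi_h:=\varrho_h*\psi$, $w_h:=\ell_P+\psi_h=\varrho_h*w$ and $\varsigma_h:=\varrho_h*\varsigma\ge0$. By sublinearity,
\[
\gamma(\E w_h)\le\gamma(P)\,\varsigma_h+C|\varrho_h*W| .
\]
Since $\int_{\R^n}(\varsigma_h-1)\,dy=0$, it follows that
\begin{equation}\label{ext}
|B|\gamma(P)-\int_{\R^n\setminus B}\big(\gamma(\E w_h)-\gamma(P)\big)\,dy\ge\gamma(P)\int_B\varsigma_h\,dy-C_pL^{n-2}.
\end{equation}

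\medskip\noindent\emph{Step 4: Comparison.}
Fix $L$, $\sigma$ and a small $h$, and let $T_0:=\overline B\setminus(1-2\sigma)B$. For large $k$ we apply \eqref{comp} with $D_k:=x_k+r_kB$, $X:=t_kP$ and the solenoidal field
\[
w^k(x):=t_kPx+t_kr_k\,\psi_h\Big(\frac{x-x_k}{r_k}\Big),
\]
and we divide by $t_kr_k^n$.

The left-hand side becomes
\[
|B|\frac{g(t_kP)}{t_k}-\int_{\supp\psi_h\setminus B}\frac{g(t_k\E w_h)-g(t_kP)}{t_k}\,dy .
\]
By Lemma~\ref{L:gamma} we have $g(t_kP)/t_k\to\gamma(P)$ and $g(t_k\E w_h)\le g(0)+t_k\gamma(\E w_h)$. So the lower limit of this expression is at least the left-hand side of \eqref{ext}.

On the right-hand side, the two terms involving $\mu$ have upper limit at most $c\,\pi(\overline B)+Cc\,\pi(T_0)$, by \eqref{blow}. On $\overline B$ we have $\Psi(t_k\E w_h)=1+t_k\varsigma_h$, so the third term tends to $C\int_{T_0}\varsigma_h\,dy$. For the last term, \eqref{R2} and $\DIV w^k=0$ give
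\[
\frac{R(u-w^k,D_k)}{t_kr_k^n}\le|B|\,d(\tilde u_k-w_h,B)+\Lambda\,(Z_k\kappa)(\overline B),
\]
and $(Z_k\kappa)(\overline B)\to0$. By (B1), the $\tilde u_k$ are precompact in $L^q(B;\R^n)$ modulo $\mathcal R$. By \eqref{blow}, each limit point has symmetrized derivative $P\pi=Ew$ in $B$, so it equals $w$ modulo $\mathcal R$. Hence $d(\tilde u_k-w,B)\to0$. Altogether,
\[
\gamma(P)\int_B\varsigma_h\,dy-C_pL^{n-2}\le c\,\pi(\overline B)+Cc\,\pi(T_0)+C\int_{T_0}\varsigma_h\,dy+\Lambda|B|\,d(w-w_h,B).
\]

Now let $h\to0$. Then $w_h\to w$ in $L^q(B)$, $\int_B\varsigma_h\,dy\to\pi(B)$ and $\limsup_h\int_{T_0}\varsigma_h\,dy\le\pi(T_0)$. In particular the term containing $\Lambda$ disappears. Next let $\sigma\to0$, so that $\pi(T_0)\to\pi(\partial B)=0$. We arrive at
\[
\big(\gamma(P)-c\big)\,(2L)^{n-1}\pi_1(I_0)\le C_pL^{n-2}.
\]
Letting $L\to\infty$ gives $c\ge\gamma(P)$.
\end{proof}

\subsection{Relaxation revisited}\label{S34}

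\begin{proof}[Proof of Corollary~\ref{C4}]
By translation and scaling, $\m_f(\ell_X,Q)=Qf(X)|Q|$ for every cube. So Theorem~\ref{T3} applies to the constant sequence $f_j=f$, and the $\Gamma$-limit of a constant sequence is its lower semicontinuous envelope.
\end{proof}

The example below is a quasiconvex envelope of a distance-like function, in the spirit of M\"uller's construction \cite{Mueller92}. The zero set is a parabola adapted to Hencky growth.

\begin{proof}[Proof of Proposition~\ref{P5}]
Choose $P_0\in\M_\dev$ of rank three with $|P_0|=1$, and let
\[
f_0(X):=\min_{s\ge0}\big(|X_\dev-s^2P_0|+(\tr X-s)^2\big).
\]
This function is continuous and satisfies $0\le f_0(X)\le|X_\dev|+(\tr X)^2$. It vanishes at $X_t:=tP_0+\frac{\sqrt t}nI$. We claim that there is $\eta_0\in(0,1)$ such that
\begin{equation}\label{claim}
\int_{\Y^n}f_0(tP_0+t\,\E\varphi)\,dx\ge\eta_0t\qquad\text{for all }t\ge1,\ \varphi\in C_c^\infty(\Y^n;\R^n).
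\end{equation}

Suppose the integral is at most $\eta t$, where $\eta\le1$. Write the smallest minimizing $s$ at the point $x$ as $\sqrt t\,b(x)$. Then $b\ge0$ is measurable and
\[
\int_{\Y^n}\big|(1-b^2)P_0+\E_\dev\varphi\big|\,dx+\int_{\Y^n}\big(\sqrt t\DIV\varphi-b\big)^2\,dx\le\eta .
\]
Since $\DIV\varphi$ has mean zero, we get $\|b\|_{L^1}\le\sqrt\eta$, and then $\|\DIV\varphi\|_{L^1}\le2\sqrt\eta$. Let $\Pi$ be the orthogonal projection of $\M$ onto $P_0^\perp$. It follows that $\|\Pi\E\varphi\|_{L^1}\le3\sqrt\eta$.

The matrices $a\odot\xi$ have rank at most two, so $a\mapsto\Pi(a\odot\xi)$ is injective for $\xi\ne0$. Hence $\E\varphi$ is obtained from $\Pi\E\varphi$ by a Fourier multiplier that is $0$-homogeneous and smooth away from the origin. Such multipliers are of weak type $(1,1)$, see \cite[Chapters~II--IV]{Stein}. Together with Chebyshev's inequality, this shows that outside a set of measure $O(\sqrt\eta)$
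\[
|\E\varphi|\le\tfrac14,\qquad b\le\tfrac12,\qquad\big|(1-b^2)P_0+\E_\dev\varphi\big|\le\tfrac14 .
\]
These three inequalities are incompatible. So $\eta$ cannot be arbitrarily small, and \eqref{claim} holds.

Put $\alpha:=\eta_0/4$, $\beta:=2$, $f_1(X):=f_0(X)+\alpha(|X_\dev|+(\tr X)^2)$ and $f:=Qf_1$. By Lemmas~\ref{L:cont} and~\ref{L:gamma}(i), $f$ belongs to $\Hc$ and is symmetric-quasiconvex. For $t\ge1$,
\[
f(X_t)\le f_1(X_t)=2\alpha t,\qquad f(tP_0)\ge\eta_0t=4\alpha t .
\]
This proves the asserted inequality and contradicts \eqref{JSq}.

It remains to note that each of \eqref{KR} and \eqref{AC} would imply $\liminf_{t\to\infty}f(X_t)/t\ge f^\#(P_0)\ge4\alpha$. For \eqref{KR} this is immediate. For \eqref{AC}, fix a point $x$ at which it holds and put $c:=c^\eta(x,\cdot)$. A supporting hyperplane of $c$ at $t_0P_0$ gives
\[
\liminf_{t\to\infty}\frac{c(X_t)}t\ge\frac{c(t_0P_0)-c(0)}{t_0}.
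\]
Letting $t_0\to\infty$ and using \eqref{AC} twice, we get $\liminf_tf(X_t)/t\ge f^\#(P_0)-3\eta$ for every $\eta>0$.
\end{proof}

\appendix
\section{Appendix: Auxiliary results}

The first result is due to Bogovskii; see \cite[Section~2]{BS} and \cite[Section~III.3]{Galdi}.

\begin{theo}\label{A:Bog}
Let $A$ be a bounded connected Lipschitz domain. There is a linear operator $\mathcal B$, the same for all $1<p<\infty$, that maps functions $e\in L^p(A)$ of mean zero to $W^{1,p}_0(A;\R^n)$, with
\[
\DIV\mathcal Be=e,\qquad\|\nabla\mathcal Be\|_{L^p}\le C(A,p)\|e\|_{L^p}.
\]
The constant is invariant under translations and dilations of $A$. If $e\in C_c^\infty(A)$, then $\mathcal Be\in C_c^\infty(A;\R^n)$.
\end{theo}

We use the subadditive ergodic theorem of Akcoglu and Krengel \cite{AK} in the form given in \cite[Proposition~1]{DMM}; see also \cite{LM}.

\begin{theo}\label{A:erg}
Let $(\tau_z)_{z\in\Z^n}$ be ergodic. Let $\mathcal S(\omega,A)$ be defined for bounded open sets $A$ and measurable in $\omega$. Assume that $0\le\mathcal S(\omega,A)\le C_0|A|$, that $\mathcal S(\tau_z\omega,A)=\mathcal S(\omega,A+z)$, and that $\mathcal S(\omega,\cdot)$ is subadditive in the sense of \eqref{subadd}. Then for almost every $\omega$ and all cubes $Q$,
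\[
\lim_{t\to\infty}\frac{\mathcal S(\omega,tQ)}{|tQ|}=\inf_{k\in\N}\frac{\mathbb E[\mathcal S(\cdot,k\Y^n)]}{k^n}.
\]
\end{theo}

The last lemma is a standard way to produce a non-zero tangent measure.

\begin{lemma}\label{A:tan}
Let $\lambda$ be a finite non-negative measure on $\R^d$, and suppose that $\vartheta(r):=r^{-d}\lambda(\overline B_r(x))\to\infty$ as $r\to0$. Then there are $r_k\to0$ such that $t_k:=\vartheta(r_k)\to\infty$,
\[
\lambda\big(\overline B_{Nr_k}(x)\big)\le2N^d\,t_kr_k^d\qquad\text{for all }N\ge1,
\]
and the measures $(t_kr_k^d)^{-1}\lambda(x+r_k\,\cdot)$ converge in the duality with $C_c(\R^d)$ to a non-zero Radon measure.
\end{lemma}

\begin{proof}
Choose $r_k\ge1/k$ with $\vartheta(r_k)\ge\frac12\sup_{r\ge1/k}\vartheta(r)$. The displayed inequality follows, and $t_k\to\infty$. Since $\vartheta(r)\le r^{-d}\lambda(\R^d)$, we have $r_k\to0$. The rescaled measures are locally uniformly bounded and give mass one to the compact set $\overline B_1(0)$. So a subsequence converges to a non-zero limit.
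\end{proof}

\end{document}
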